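\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\EG}{\underline{E}\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Quasi-representations of groups and even homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
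We attach to a quasi-representation of a countable group an explicit cocycle in each even degree, the higher winding number of a linear pencil. These cocycles compute the trace of the pushforward of every class assembled from the K-homology of the classifying space. In degree two this is Dadarlat's generalization of the Exel--Loring formula. For MF groups with a $\gamma$-element, with or without torsion, we show that differences of finite dimensional quasi-representations realize every K-theory class of the classifying space on finite subcomplexes. The MF hypothesis cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

The obstruction found by Kazhdan \cite{Kaz} and Voiculescu \cite{Voi} to approximating almost commuting unitary matrices $u,v$ by commuting ones has two descriptions. It is the pushforward of the Bott element along a quasi-representation of $\Z^2$, and it is the winding number $\frac1{2\pi i}\mathrm{Tr}\log[v,u]$. That the two agree is the formula of Exel and Loring \cite{EL}. It was carried over to surface groups in \cite{BB}, \cite{CD}, and then by Dadarlat \cite[Thm.~1.1]{D} to the second homology of any countable group $\G$. Let $\mu_1:RK_0(B\G)\to K_0(\ell^1(\G))$ be Lafforgue's assembly map \cite{Laf} and let $\beta:H_2(\G,\Z)\to RK_0(B\G)$ be the natural map. If $x\in H_2(\G,\Z)$ is given in Hopf's formula by a relation $\prod_{i=1}^g[a_i,b_i]=1$ in $\G$, then Dadarlat's theorem reads
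\begin{equation}\label{eq:D}
\tau_*\big(\rho_\sharp(\mu_1\beta(x))\big)=\frac1{2\pi i}\,\tau\Big(\log\prod_{i=1}^g[\rho(a_i),\rho(b_i)]\Big)
\end{equation}
for all sufficiently multiplicative maps $\rho$ from $\G$ to the unitaries of a tracial $C^*$-algebra $(A,\tau)$. Dadarlat and Glebe \cite{DG2} interpreted this as a computation of the first Chern class of the almost flat bundle of $\rho$. They also found its higher Chern classes when $\rho$ is a projective representation. Our main result is a formula for all classes in $RK_0(B\G)$ and all sufficiently multiplicative $\rho$.

A \emph{quasi-representation} is a unital map $\rho:\G\to U(A)$, where $A$ is a unital $C^*$-algebra. It is \emph{$(S,\ep)$-multiplicative} if $\|\rho(st)-\rho(s)\rho(t)\|<\ep$ for $s,t\in S$. Traces are positive and bounded, and are extended to matrices by summing over the diagonal. For a simplex $[s_1|\cdots|s_{2k}]$ of the bar complex of $\G$, let $U=(u_{ij})_{i,j=0}^{2k}$ be the self-adjoint matrix with
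\[
u_{ii}=1,\qquad u_{ij}=\rho(s_{i+1}\cdots s_j)\quad\text{for } i<j.
\]
Let $C$ be the positively oriented circle $|\zeta-1|=1/2$, and orient the standard simplex $\Delta^{2k}$ by $dt_1\wedge\dots\wedge dt_{2k}$. Consider the linear pencil
\[
W(\zeta,t)=\zeta\,1-U\diag(t_0,\dots,t_{2k}),\qquad (\zeta,t)\in C\times\Delta^{2k}.
\]
It is invertible as soon as $\|u_{ij}u_{jl}-u_{il}\|<1/2$ for all $i<j<l$. In that case we define the \emph{higher winding number}
\begin{equation}\label{eq:kappa}
\kappa_k^\rho[s_1|\cdots|s_{2k}]=\frac{k!}{(2k+1)!\,(2\pi i)^{k+1}}\int_{C\times\Delta^{2k}}\tau\big((W^{-1}dW)^{2k+1}\big)
\end{equation}
and extend it linearly to chains. We write $\ch_k(z)\in H_{2k}(\G,\Q)$ for the components of the Chern character of $z\in RK_0(B\G)$.

\begin{theorem}\label{thm:main}
Let $\G$ be a countable group and let $z\in RK_0(B\G)$. Choose rational bar cycles $c_k$ representing $\ch_k(z)$, almost all of them zero, and idempotents $p_0,p_1$ over $\ell^1(\G)$ with $\mu_1(z)=[p_0]-[p_1]$. There are a finite set $S\subset\G$ and $\ep>0$ such that, for every unital $C^*$-algebra $A$ with a trace $\tau$ and every $(S,\ep)$-multiplicative quasi-representation $\rho:\G\to U(A)$,
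\begin{equation}\label{eq:main}
\tau_*\big(\rho_\sharp(\mu_1(z))\big)=\sum_{k\ge0}\kappa_k^\rho(c_k).
\end{equation}
The first two cochains are $\kappa_0^\rho=\tau(1)$ and
\[
\kappa_1^\rho[s|t]=-\frac1{2\pi i}\,\tau\big(\log(\rho(s)\rho(t)\rho(st)^{-1})\big).
\]
\end{theorem}

In \eqref{eq:main} we have put $\rho_\sharp(\mu_1(z))=[\chi(\rho(p_0))]-[\chi(\rho(p_1))]\in K_0(A)$, where $\rho$ is extended linearly to matrices over $\ell^1(\G)$ and $\chi$ is the indicator function of $\{\mathrm{Re}\,\zeta>1/2\}$. Formula \eqref{eq:D} is the case $z=\beta(x)$, and it is not used in the proof. The cochain $\kappa^\rho_k$ vanishes to order $k$ in the defect of $\rho$. As a result, invariants of degree $2k$ vanish when the defect is small in the Schatten $k$-norm, and this exponent is sharp (Corollary~\ref{cor:schatten} and Example~\ref{ex:torus}).

We then ask which values the invariants take. By \cite[Thm.~3.2]{D}, each non-torsion class in $H_2(\G,\Z)$ has a nonzero winding number for some asymptotic homomorphism, provided that $\G$ is quasidiagonal and has a $\gamma$-element. Under the same hypotheses, \cite[Thm.~6.1]{CCC}, which builds on \cite{AA} and \cite{Kub}, realizes locally a multiple of each class in $RK^0(B\G)$, and the class itself if $\G$ is torsion free. Theorem~\ref{thm:real} replaces quasidiagonality by the MF property and needs no multiples, even in the presence of torsion. For such groups every homomorphism $H_2(\G,\Z)\to\Z$ is given by winding numbers, and a single asymptotic homomorphism detects all of the even rational homology (Corollary~\ref{cor:detect}). Example~\ref{ex:wreath} shows that detection can fail in every positive even degree for an exact group which is not MF. We do not know whether the $\gamma$-element is needed.

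Writing a Chern number as the winding number of a resolvent is a standard device in physics, see for instance \cite{TKNN}. Local formulas of a different kind for characteristic numbers of lattice gauge fields go back to L\"uscher \cite{Lus} and Phillips and Stone \cite{PS}. The link between $\rho_\sharp$ and almost flat bundles comes from \cite{CGM} and \cite{BB}. Section~3 follows the KK-theoretic strategy of \cite{AA}, \cite{Kub}, \cite{CCC}, and adds the completion theorem of L\"uck and Oliver \cite{LO} and a construction in the spirit of Shulman's lifting characterization of MF algebras \cite[Thm.~4]{Sh}. Two very recent preprints are close in subject to that section. Willett \cite{W} proves a surjectivity theorem for an Atiyah--Segal map on approximate representations, and \cite{GQS} studies quasi-representations using the equivariant K-theory of Rips complexes. We have not made a detailed comparison with them, and parts of Section~3 may overlap with their results.

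\section{Even homology and higher winding numbers}

Fix a unital $C^*$-algebra $A$ with a trace $\tau$. Let $X$ be a smooth function with values in matrices over $A$ whose spectrum avoids $C$. On the product of $C$ with the domain of $X$ consider the form
\[
\Omega_k(X)=\frac{k!}{(2k+1)!\,(2\pi i)^{k+1}}\,\tau\big((W^{-1}dW)^{2k+1}\big),\qquad W=\zeta-X.
\]
The trace of a positive even power of a matrix of one-forms is zero, so $\Omega_k(X)$ is closed. It is unchanged if $X$ is conjugated by a constant matrix. If $X$ is block triangular, then $\Omega_k(X)$ is the sum of the forms of the diagonal blocks, and a zero block contributes nothing after integration over $C$.

An \emph{$m$-system} is a self-adjoint matrix $U=(u_{ij})_{i,j=0}^m$ with entries in $U(A)$ and $u_{ii}=1$. Its \emph{defect} is
\[
\delta(U)=\max_{i<j<l}\|u_{ij}u_{jl}-u_{il}\|,
\]
with $\delta(U)=0$ for $m\le1$. We define $\delta_k(U)$ in the same way using $\|a\|_k=\tau(|a|^k)^{1/k}$. The face $\partial_aU$ is obtained by deleting row $a$ and column $a$. Write $T=\diag(t_0,\dots,t_m)$ for $t\in\Delta^m$. For a $2k$-system set $\kappa_k(U)=\int_{C\times\Delta^{2k}}\Omega_k(UT)$, as in \eqref{eq:kappa}.

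The unitary $\diag(u_{00},\dots,u_{0m})$ commutes with $T$. Conjugation by it turns $U$ into
\begin{equation}\label{eq:gauge}
J+V,\qquad J_{ij}=1,\quad V_{ij}=u_{0i}u_{ij}u_{0j}^*-1,
\end{equation}
and we have $\|V_{ij}\|\le\delta(U)$ and $\|V_{ij}\|_k\le\delta_k(U)$.

\begin{lemma}\label{lem:cocycle}
Let $U$ be an $m$-system with $\delta=\delta(U)<1/2$. For $t\in\Delta^m$, the spectra of $UT$ and $T^{1/2}UT^{1/2}$ lie in $[-\delta,\delta]\cup[1-\delta,1+\delta]$, and so avoid $C$. If $m=2k+1$, then $\sum_{a=0}^m(-1)^a\kappa_k(\partial_aU)=0$.
\end{lemma}

\begin{proof}
The matrix $T^{1/2}JT^{1/2}$ is a projection. The norm of $T^{1/2}VT^{1/2}$ is at most that of the scalar matrix $(\delta\sqrt{t_it_j})$, which is $\delta$. This locates the spectrum of $T^{1/2}UT^{1/2}$, and $UT$ has the same nonzero spectrum. On the face $t_a=0$, column $a$ of $UT$ vanishes. There $UT$ is block triangular, with one zero block and one block equal to the corresponding matrix for $\partial_aU$. Now apply Stokes' theorem to $\Omega_k(UT)$ on $C\times\Delta^{2k+1}$.
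\end{proof}

Thus $\kappa_k^\rho$ vanishes on the boundary of every bar simplex on which the defect is less than $1/2$. The next lemma expresses it without differential forms.

\begin{lemma}\label{lem:perm}
Let $k\ge1$, let $U$ be a $2k$-system with $\delta(U)<1/2$, and put $G=(\zeta-UT)^{-1}U$. Then
\[
\kappa_k(U)=\frac{k!}{(2k+1)!\,(2\pi i)^{k+1}}\int_{\Delta^{2k}}\oint_C \Phi(G)\,\frac{d\zeta}{\zeta}\,dt_1\cdots dt_{2k},
\]
where
\[
\Phi(G)=\sum_j\sgn(j)\,\tau(G_{j_0j_1}G_{j_1j_2}\cdots G_{j_{2k}j_0})
\]
and $j=(j_0,\dots,j_{2k})$ runs over the permutations of $\{0,\dots,2k\}$.
\end{lemma}

\begin{proof}
Put $R=(\zeta-UT)^{-1}$ and $\vartheta=G\,dT$. Then $W^{-1}dW=R\,d\zeta-\vartheta$ and $\zeta R=1+GT$. Since $\tau(\vartheta^{2k})=0$, on $C\times\Delta^{2k}$ we have
\[
\tau\big((W^{-1}dW)^{2k+1}\big)=(2k+1)\,d\zeta\wedge\tau(R\vartheta^{2k})=\frac{d\zeta}{\zeta}\wedge(2k+1)\,\tau(GT\vartheta^{2k}).
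\]
Fix $\zeta$ and regard $t_0,\dots,t_{2k}$ as independent variables near the simplex. The form $(2k+1)\tau(GT\vartheta^{2k})$ is the contraction of
\[
\tau(\vartheta^{2k+1})=\Phi(G)\,dt_0\wedge\dots\wedge dt_{2k}
\]
with the vector field $\sum_it_i\,\partial/\partial t_i$. The contraction of $dt_0\wedge\dots\wedge dt_{2k}$ with this field restricts to $dt_1\wedge\dots\wedge dt_{2k}$ on $\Delta^{2k}$.
\end{proof}

\begin{lemma}\label{lem:est}
For each $k\ge1$ there is a constant $b_k$, independent of $(A,\tau)$, such that $|\kappa_k(U)|\le b_k\,\delta_k(U)^k$ for all $2k$-systems $U$ with $\delta(U)\le1/4$.
\end{lemma}

\begin{proof}
We may take $U=J+V$ as in \eqref{eq:gauge}. For $0\le s\le1$ let $U_s=J+sV$, $R_s=(\zeta-U_sT)^{-1}$ and $G_s=R_sU_s$. The spectral estimate of Lemma~\ref{lem:cocycle} applies to $U_s$, and
\[
R_s=\zeta^{-1}\big(1+U_sT^{1/2}(\zeta-T^{1/2}U_sT^{1/2})^{-1}T^{1/2}\big).
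\]
Hence $\|R_s\|\le2(1+4(2k+1))$.

We claim that the Taylor coefficients of $\Phi(G_s)$ at $s=0$ vanish in degrees $n<k$. Since $JT$ is idempotent, $R_0=\zeta^{-1}(1+(\zeta-1)^{-1}JT)$. For small $s$,
\begin{equation}\label{eq:neumann}
G_s=\sum_{n\ge0}s^n(R_0VT)^nR_0\,(J+sV).
\end{equation}
The coefficient of $s^n$ in $G_s$ is therefore a scalar combination of words $M_1TM_2T\cdots TM_l$ with $M_i\in\{J,V\}$ and exactly $n$ letters $V$. So the coefficient of $s^n$ in $\Phi(G_s)$ is a combination of sums
\[
\sum_j\sgn(j)\,\tau(w^0_{j_0j_1}w^1_{j_1j_2}\cdots w^{2k}_{j_{2k}j_0}),
\]
where the words $w^0,\dots,w^{2k}$ contain $n$ letters $V$ in total. The entries of a word beginning with $J$ do not depend on the row, and those of a word ending with $J$ do not depend on the column. Thus the trace can depend on $j_a$ only if $w^a$ begins with $V$ or the cyclically preceding word ends with $V$. This happens for at most $2n$ values of $a$. If $n<k$, there are two indices on which the trace does not depend, and interchanging them shows that the sum is zero. This proves the claim.

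We have $\partial_sU_s=V$ and $\partial_sR_s=R_sVTR_s$. Hence $\partial_s^k\Phi(G_s)$ is a signed sum of traces of products, each containing exactly $k$ entries of $V$ and otherwise entries of $R_s$, $U_s$ and $T$. The numbers of terms and factors depend only on $k$. H\"older's inequality bounds $|\partial_s^k\Phi(G_s)|$ by a constant times $\delta_k(U)^k$. Taylor's formula and Lemma~\ref{lem:perm} complete the proof.
\end{proof}

\begin{lemma}\label{lem:log}
We have $\kappa_0=\tau(1)$. If $U$ is a $2$-system with $\delta(U)<1/2$, then $\kappa_1(U)=-\frac1{2\pi i}\tau(\log(u_{01}u_{12}u_{02}^*))$.
\end{lemma}

\begin{proof}
For $k=0$ the pencil is $\zeta-1$. For $k=1$, by \eqref{eq:gauge} we may assume that $u_{01}=u_{02}=1$. All the entries of $G$ then lie in the commutative algebra $C^*(u_{12})$, on which $\tau$ is integration against a measure. So it suffices to treat $A=\C$, $\tau(1)=1$ and $u_{12}=e^{i\alpha}$, with $\alpha$ in the interval $I$ around $0$ on which $|e^{i\alpha}-1|<1/2$. Call the resulting value $f(\alpha)$. The function $f$ is smooth, and $f(0)=0$ by Lemma~\ref{lem:est}.

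Apply Lemma~\ref{lem:cocycle} to the $3$-system with $u_{12}=e^{i\alpha}$, $u_{23}=e^{i\alpha'}$ and $u_{ij}=1$ for the other pairs $i<j$. It gives $f(\alpha+\alpha')=f(\alpha)+f(\alpha')$ whenever $\alpha,\alpha',\alpha+\alpha'\in I$. So $f$ is linear. By \eqref{eq:neumann},
\[
G=(\zeta-1)^{-1}J+i\alpha\zeta^{-1}(e_{12}-e_{21})+\alpha G'+O(\alpha^2),
\]
where $G'$ is a sum of matrices whose entries depend only on the row or only on the column. Such matrices do not contribute to the linear term of $\Phi(G)=3(G_{01}G_{12}G_{20}-G_{02}G_{21}G_{10})$. That term is therefore $6i\alpha\,\zeta^{-1}(\zeta-1)^{-2}$, and
\[
f'(0)=\frac1{6(2\pi i)^2}\cdot\frac12\oint_C\frac{6i\,d\zeta}{\zeta^2(\zeta-1)^2}=-\frac1{2\pi}.\qedhere
\]
\end{proof}

Now let $Y$ be a finite simplicial complex with ordered vertices and barycentric coordinates $t_v$, and let $T=\diag(t_v)$. Suppose that a unitary $u_{vw}\in A$ is given for each edge $v<w$, and that the defect is less than $1/2$ on each triangle. Put $u_{wv}=u_{vw}^*$ and $u_{vv}=1$, and let the remaining entries of $U=(u_{vw})$ be zero. By Lemma~\ref{lem:cocycle}, $\kappa_k$ is a simplicial $2k$-cocycle on $Y$, and
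\[
p=\chi(T^{1/2}UT^{1/2})
\]
is a projection over $C(Y)\otimes A$. We normalize the homological Chern character by $\langle\xi,z\rangle=\langle\ch\xi,\ch z\rangle$ for $\xi\in K^0(Y)$ and $z\in K_0(Y)$.

\begin{proposition}\label{prop:local}
For every $z\in K_0(Y)$,
\[
\tau_*([p]\otimes_{C(Y)}z)=\sum_{k\ge0}\langle[\kappa_k],\ch_k(z)\rangle.
\]
In particular, if $A=M_n(\C)$ and $\tau=\mathrm{Tr}$, then $\kappa_k$ represents $\ch_k[p]$.
\end{proposition}

\begin{proof}
Let $X=UT$. On each simplex, $X$ is block triangular, with one zero block and one block given by the system of that simplex. So $\kappa_k(\Delta)=\int_{C\times\Delta}\Omega_k(X)$ for each $2k$-simplex $\Delta$. The idempotent $P=\chi(X)$ is continuous on $Y$ and smooth on each closed simplex. It is equivalent to $p$. Indeed, $P=\chi(ab)$ and $p=\chi(ba)$ for $a=UT^{1/2}$ and $b=T^{1/2}$, and the equivalence is implemented by $a\chi(ba)$ and $\chi_1(ba)b$, where $\chi_1(\zeta)=\chi(\zeta)/\zeta$.

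The spectrum of $(1-s)X+sP$ avoids $C$ for $0\le s\le1$. By Stokes' theorem, $\kappa_k$ is cohomologous to the cocycle $\Delta\mapsto\int_{C\times\Delta}\Omega_k(P)$. Let $k\ge1$ and
\[
R=(\zeta-P)^{-1}=\zeta^{-1}+(\zeta(\zeta-1))^{-1}P.
\]
From $dP\,P=(1-P)\,dP$ we get $(R\,dP)^2=(\zeta(\zeta-1))^{-1}(dP)^2$, and hence
\[
\tau\big(R(R\,dP)^{2k}\big)=(\zeta(\zeta-1))^{-k-1}\,\tau\big(P(dP)^{2k}\big).
\]
The residue of $(\zeta(\zeta-1))^{-k-1}$ at $1$ is $(-1)^k\binom{2k}{k}$. Therefore
\begin{equation}\label{eq:CW}
\int_{C\times\Delta}\Omega_k(P)=\frac1{k!}\Big(\frac i{2\pi}\Big)^k\int_\Delta\tau\big(P(dP)^{2k}\big),
\end{equation}
and this holds for $k=0$ as well.

For any piecewise smooth idempotent $P$, let $\ch_k^\tau(P)\in H^{2k}(Y,\C)$ be the class of the cocycle \eqref{eq:CW}. Piecewise smooth functions form a dense subalgebra of $C(Y)\otimes A$ which is closed under holomorphic functional calculus. So, by Stokes' theorem again, $\ch_k^\tau$ is a homomorphism on $K_0(C(Y)\otimes A)$. It remains to check that
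\[
\tau_*(x\otimes_{C(Y)}z)=\sum_k\langle\ch_k^\tau(x),\ch_k(z)\rangle,\qquad x\in K_0(C(Y)\otimes A).
\]
Neither side changes if we push $x$ forward to the von Neumann algebra $M$ generated by $A$ in the GNS representation of $\tau$. Since $K_1(M)=0$, the K\"unneth theorem shows that $K_0(C(Y)\otimes M)$ is rationally spanned by products $\xi\times[q]$, with $\xi\in K^0(Y)$ and $q$ a projection over $M$. On such a product the left side is $\tau(q)\langle\xi,z\rangle$. The right side is $\tau(q)\langle\ch\xi,\ch z\rangle$ by classical Chern--Weil theory, and the two are equal.
\end{proof}

A map $f:Y\to B\G$ is described up to homotopy by elements $g_{vw}\in\G$ such that $g_{vw}g_{wx}=g_{vx}$ whenever $v,w,x$ lie in a simplex. On homology it is induced by the chain map
\[
f_\#[v_0,\dots,v_m]=[g_{v_0v_1}|\cdots|g_{v_{m-1}v_m}].
\]
The Mishchenko bundle is given by the projection $e_Y=(\sqrt{t_vt_w}\,g_{vw})$ over $C(Y)\otimes C^*(\G)$. The full assembly map satisfies $\mu(f_*z)=[e_Y]\otimes_{C(Y)}z$ \cite{Kas}, and it is the composition of $\mu_1$ with $K_0(\ell^1(\G))\to K_0(C^*(\G))$ \cite{Laf}. For a sufficiently multiplicative $\rho$, we denote by $p_\rho$ the projection $p$ built from $u_{vw}=\rho(g_{vw})$, $v<w$.

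\begin{remark}\label{rem:coord}
Let $A_n$ be unital $C^*$-algebras and let $\mathcal A=\prod A_n/\bigoplus A_n$. Every projection over $C(Y)\otimes\mathcal A$ lifts to a projection over $C(Y)\otimes\prod A_n$: take a self-adjoint lift, discard finitely many coordinates and apply $\chi$. Two lifts of a K-theory class differ by the image of an element of $\bigoplus_nK_0(C(Y)\otimes A_n)$. So a class in $K_0(C(Y)\otimes\mathcal A)$ has \emph{coordinates} in $K_0(C(Y)\otimes A_n)$, well defined up to finitely many terms. By naturality, taking coordinates commutes with the pairing with $K_0(Y)$ and with exterior products by $K^0(Y)$.

An \emph{asymptotic homomorphism} is a sequence of quasi-representations $\rho_n:\G\to U(A_n)$ such that $\|\rho_n(st)-\rho_n(s)\rho_n(t)\|\to0$ for all $s,t\in\G$. It induces a $*$-homomorphism $\bm\rho:C^*(\G)\to\mathcal A$. By construction, the coordinates of $\bm\rho_*[e_Y]$ are $[p_{\rho_n}]$, and those of $\bm\rho_*\mu(z)$ are $\rho_{n\sharp}(\mu_1(z))$.
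\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $z=f_*z'$, where $Y$ is a finite simplicial complex, $f:Y\to B\G$ and $z'\in K_0(Y)$. We claim that there is a pair $(S,\ep)$ such that
\begin{equation}\label{eq:push}
\rho_\sharp(\mu_1(z))=[p_\rho]\otimes_{C(Y)}z'\quad\text{in }K_0(A)
\end{equation}
for all $A$ and all $(S,\ep)$-multiplicative $\rho$; compare \cite{BB}. Otherwise there is an asymptotic homomorphism $\rho_n:\G\to U(A_n)$ for which \eqref{eq:push} fails for every $n$. But $\bm\rho_*\mu(z)=\bm\rho_*[e_Y]\otimes_{C(Y)}z'$, and taking coordinates gives \eqref{eq:push} for all large $n$.

Choose simplicial cycles $c_k'$ representing $\ch_k(z')$ and rational bar chains $d_k$, almost all zero, with $c_k-f_\#c_k'=\partial d_k$. Enlarge $S$ and decrease $\ep$ so that the defect of $\rho$ is less than $1/2$ on the simplices of $Y$ and on the finitely many simplices occurring in the $c_k$ and $d_k$. Then $\kappa_k^\rho(\partial d_k)=0$ by Lemma~\ref{lem:cocycle}. From \eqref{eq:push} and Proposition~\ref{prop:local} we get
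\[
\tau_*\big(\rho_\sharp(\mu_1(z))\big)=\sum_k\kappa_k^\rho(f_\#c_k')=\sum_k\kappa_k^\rho(c_k).
\]
The formulas for $\kappa_0^\rho$ and $\kappa_1^\rho$ are Lemma~\ref{lem:log}.
\end{proof}

\begin{remark}\label{rem:hopf}
A relation $\prod_{i=1}^g[a_i,b_i]=1$ defines a map $f$ from the surface $\Sigma_g$ to $B\G$. With $I_i=[a_1,b_1]\cdots[a_i,b_i]$, the class $f_*[\Sigma_g]$ is represented by the cycle
\[
c=\sum_{i=1}^g\big([I_{i-1}|a_i]+[I_{i-1}a_i|b_i]-[I_ib_i|a_i]-[I_i|b_i]\big).
\]
Since $\tau\circ\log$ is conjugation invariant and additive near $1$, the sum $\kappa_1^\rho(c)$ telescopes to $-\frac1{2\pi i}\tau(\log\prod_i[\rho(a_i),\rho(b_i)])$; see \cite[Prop.~4.1]{DG1}. The K-homology fundamental class $[\Sigma_g]_K$ has Chern character $[\Sigma_g]$, and with the conventions of \cite{D} one has $\beta(x)=-f_*[\Sigma_g]_K$. So \eqref{eq:main} for $z=\beta(x)$ is exactly \eqref{eq:D}.
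\end{remark}

From now on, quasi-representations are finite dimensional and $\tau=\mathrm{Tr}$. Thus $\|\cdot\|_p$ is the unnormalized Schatten norm. For an asymptotic homomorphism $(\rho_n)$ and $x\in H_{2k}(\G,\Q)$, the sequence $\kappa_k^{\rho_n}(x)$ is well defined up to finitely many terms, by Lemma~\ref{lem:cocycle}.

\begin{corollary}\label{cor:schatten}
Let $c$ be a rational bar cycle of degree $2k\ge2$. There are a finite set $S\subset\G$ and $\ep_0,a>0$ with the following property. If $\ep\le\ep_0$ and $\rho:\G\to U(d)$ is $(S,\ep)$-multiplicative with $\kappa_k^\rho(c)\ne0$, then $d\ge(a/\ep)^k$ and
\[
\max_{s,t\in S}\|\rho(st)-\rho(s)\rho(t)\|_p\ge a\qquad\text{for }1\le p\le k.
\]
\end{corollary}

\begin{proof}
The Chern character is a rational isomorphism, so $\ch(z)=m[c]$ for some $z$ and some integer $m\ge1$. By Theorem~\ref{thm:main}, $m\kappa_k^\rho(c)$ is an integer, and so $|\kappa_k^\rho(c)|\ge1/m$. Lemma~\ref{lem:est} gives the displayed bound for $p=k$. The rest follows from $\|\cdot\|_k\le\|\cdot\|_p$ and $\|\cdot\|_k\le d^{1/k}\|\cdot\|$.
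\end{proof}

\begin{example}\label{ex:torus}
Let $u_n,v_n\in U(n)$ be the shift and clock matrices of \cite{Kaz}, \cite{Voi}. Let $\rho_n:\Z^{2k}\to U(n^k)$ be the exterior tensor product of $k$ copies of $(a,b)\mapsto u_n^av_n^b$. Its defects are $O(1/n)$ in operator norm and $O(n^{k/p-1})$ in the $p$-norm. The fundamental class of $\mathbb T^{2k}$ assembles to a product of $k$ Bott elements, each of which is pushed forward to $\pm1$. Hence $\kappa_k^{\rho_n}([\mathbb T^{2k}])=\pm1$ for large $n$. So both the order $\ep^{-k}$ and the range $p\le k$ in Corollary~\ref{cor:schatten} are optimal.
\end{example}

\section{Quasi-representations with prescribed invariants}

Realize $B\G$ as a countable simplicial complex, exhausted by finite connected subcomplexes $Y_1\subset Y_2\subset\cdots$. Let $\widetilde Y_j$ be the preimage of $Y_j$ in $E\G$. For the universal proper $\G$-space $\EG$ we use a locally compact model, the mapping telescope of a sequence of finite proper $\G$-CW complexes. Fix a $\G$-map $\phi:E\G\to\EG$ and initial segments $Z_1\subset Z_2\subset\cdots$ which exhaust the telescope and satisfy $\phi(\widetilde Y_j)\subset Z_j$.

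Let $K^0_\G(Z_j)$ be the Grothendieck group of $\G$-vector bundles on $Z_j$. It is finitely generated, since $K^*_\G$ is a cohomology theory on finite proper $\G$-CW complexes whose values on orbits are representation rings of finite groups \cite{LO}. Pulling back along $\phi$ and dividing by $\G$ defines $\phi_j^*:K^0_\G(Z_j)\to K^0(Y_j)$.

\begin{lemma}\label{lem:LO}
For each $j$ there is $N(j)\ge j$ such that the restriction to $Y_j$ of any class in $K^0(Y_{N(j)})$ lies in the image of $\phi_j^*$.
\end{lemma}

\begin{proof}
The space $E\G\times_\G Z_j$ is built from finitely many pieces $BH\times D^l$ with $H$ finite. So it is homotopy equivalent to a CW complex $X$ with finite skeleta $X^{(m)}$. Let $I\subset K^0_\G(Z_j)$ be the ideal of classes of virtual rank zero. The completion theorem \cite[Thms.~4.3 and 4.4]{LO} states that the Borel construction is an isomorphism of pro-groups from $\{K^0_\G(Z_j)/I^m\}_m$ to $\{K^0(X^{(m-1)})\}_m$. In particular, for every $m$ there is $m'\ge m$ such that the image of $K^0(X^{(m')})$ in $K^0(X^{(m)})$ is contained in the image of $K^0_\G(Z_j)$.

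Up to homotopy, the inclusion of $Y_j$ factors as $Y_j\xrightarrow{a}X\xrightarrow{b}B\G$, where $a$ comes from $y\mapsto(y,\phi(y))$ and $b$ from the first projection. The Borel construction followed by $a^*$ is $\phi_j^*$. Choose $m$ with $a(Y_j)\subset X^{(m)}$, and $m'$ as above. By compactness, some $Y_N$ contains both $b(X^{(m')})$ and a homotopy from $ba$ to the inclusion. For $\xi\in K^0(Y_N)$, the class $\xi|_{Y_j}=a^*b^*\xi$ then lies in the image of $\phi_j^*$.
\end{proof}

The group $\G$ \emph{has a $\gamma$-element} if there are a $\G$-$C_0(\EG)$-algebra $D$ and classes $\eta\in KK^\G(\C,D)$, $d\in KK^\G(D,\C)$ such that $\gamma=\eta\otimes_Dd$ inflates to $1\in RKK^\G(\EG;\C,\C)$. This holds for all groups which embed coarsely in a Hilbert space \cite{Tu}, and so for all exact groups.

Let $B$ be a separable unital AF algebra, so that $K_0(C(Y_j)\otimes B)=K^0(Y_j)\otimes K_0(B)$. For $y\in KK(C^*_r(\G),B)$, pull $y$ back to $C^*(\G)$ and put
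\[
\nu_j(y)=[e_{Y_j}]\otimes_{C^*(\G)}y\in K^0(Y_j)\otimes K_0(B).
\]
The next statement is a form of Kasparov's theorem on the dual assembly map \cite[\S6]{Kas}; see also \cite{Kub} and \cite[\S4]{CCC}. We recall the argument.

\begin{proposition}\label{prop:kasparov}
Suppose that $\G$ has a $\gamma$-element. If $x_j\in K^0_\G(Z_j)\otimes K_0(B)$ are compatible under restriction, then there is $y\in KK(C^*_r(\G),B)$ with $\nu_j(y)=(\phi_j^*\otimes1)(x_j)$ for all $j$.
\end{proposition}

\begin{proof}
Give $B$ the trivial action. The $x_j$ define compatible classes in $RKK^\G(Z_j;\C,B)$. They are restrictions of a single class $x\in RKK^\G(\EG;\C,B)$, obtained by joining representatives with homotopies along the cylinders of the telescope. (This is the surjection in Milnor's exact sequence.) Tensoring $x$ with $D$ over $C_0(\EG)$ gives $x_D\in KK^\G(D,D\otimes B)$. Put
\[
y'=\eta\otimes_Dx_D\otimes_Dd\in KK^\G(\C,B)=KK(C^*(\G),B).
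\]
The two projections $\EG\times\EG\to\EG$ are equivariantly homotopic, so $x_D$ inflates to the exterior product $1_D\otimes x$. Hence $y'$ inflates to $\gamma x=x$.

Restrict this equality to $\widetilde Y_j$ and use $RKK^\G(\widetilde Y_j;\C,B)\cong K_0(C(Y_j)\otimes B)$. The inflation of $y'$ becomes $[e_{Y_j}]\otimes_{C^*(\G)}y'$, and $x$ becomes $(\phi_j^*\otimes1)(x_j)$. Finally, $y'$ factors through the descent of $\eta$ in $KK(C^*(\G),D\rtimes\G)$. Since $D$ is proper, $D\rtimes\G=D\rtimes_r\G$, and this descent is the pullback of the reduced one. So $y'$ is the pullback of some $y\in KK(C^*_r(\G),B)$.
\end{proof}

The group $\G$ is \emph{MF} if for each $g\ne1$ there is an asymptotic homomorphism $\rho_n:\G\to U(d_n)$ with $\limsup_n\|\rho_n(g)-1\|>0$. It is \emph{maximally almost periodic} (MAP) if the $\rho_n$ can be taken to be representations. Quasidiagonal groups are MF, and residually finite groups are MAP. The next lemma uses the tensor power argument of \cite[\S3]{CCC}. It also shows that our definition agrees with the usual one, in which a single sequence separates all the points.

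\begin{lemma}\label{lem:vectors}
If $\G$ is MF, there are an asymptotic homomorphism $\omega_n:\G\to U(l_n)$ and unit vectors $v_n\in\C^{l_n}$ such that $\langle\omega_n(g)v_n,v_n\rangle\to0$ for all $g\ne1$. If $\G$ is MAP, the $\omega_n$ can be chosen to be representations.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of pointwise limits of functions $g\mapsto\langle\omega_n(g)v_n,v_n\rangle$, over all asymptotic homomorphisms and all sequences of unit vectors. It contains the constant $1$. Direct sums, tensor products and diagonal sequences show that it is closed under convex combinations, products and pointwise limits.

Enumerate the nontrivial elements as $g_1,g_2,\dots$. By taking eigenvectors and passing to a subsequence, we find $f_i\in\mathcal P$ with $f_i(g_i)\ne1$. Then $h_i=(1+f_i)/2$ belongs to $\mathcal P$ and $|h_i(g_i)|<1$. The functions $\prod_{i\le n}h_i^n$ converge pointwise to the indicator function of $\{1\}$, which therefore lies in $\mathcal P$. In the MAP case use only representations throughout.
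\end{proof}

For an abelian group $M$ put $M_\infty=\prod_\N M/\bigoplus_\N M$. The group $\Z_\infty$ is torsion free. If $M$ is finitely generated, the natural map $M\otimes\Z_\infty\to M_\infty$ is an isomorphism.

Write $B$ as the closure of an increasing union of finite dimensional unital subalgebras $B_m$. By a \emph{matrix model} of $B$ we mean a sequence $\alpha$ of unital $*$-homomorphisms $\alpha_n:B_{m(n)}\to M_{r_n}(\C)$ with $m(n)\to\infty$. It induces a homomorphism
\[
\alpha_*:K_0(B)\to\Z_\infty,\qquad[q]\mapsto(\rank\alpha_n(q))_n.
\]

\begin{lemma}\label{lem:model}
Every homomorphism $f:K_0(B)\to\Z_\infty$ equals $\alpha^+_*-\alpha^-_*$ for two matrix models $\alpha^\pm$.
\end{lemma}

\begin{proof}
Since $K_0(B_m)$ is free, the map induced on it by $f$ lifts to a sequence of homomorphisms $f_{m,n}:K_0(B_m)\to\Z$. For $l\le m$ and all large $n$, the map $f_{m,n}$ induces $f_{l,n}$ on $K_0(B_l)$. Let $m(n)\to\infty$ so slowly that this holds for $m=m(n)$ and all $l\le m(n)$. Write $f_{m(n),n}$ as a difference of two homomorphisms which are strictly positive on minimal projections. Each of them is the rank function of a unital representation of $B_{m(n)}$.
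\end{proof}

The following proposition takes the place of quasidiagonality. Rather than compress a Kasparov cycle to finite dimensional subspaces, we write it as a compact perturbation of a multiple of the regular representation. We then make the same perturbation inside a multiple of $\omega_n$.

\begin{proposition}\label{prop:implant}
Let $(\omega_n)$ be as in Lemma~\ref{lem:vectors}, let $\alpha$ be a matrix model of $B$, and let $y\in KK(C^*_r(\G),B)$ satisfy $y_*[1]=0$. There is an asymptotic homomorphism $\rho_n:\G\to U(l_nnr_n)$ such that, for every $j$,
\[
\big([p_{\rho_n}]-nr_n[p_{\omega_n}]\big)_n=(1\otimes\alpha_*)\nu_j(y)\quad\text{in }K^0(Y_j)_\infty.
\]
\end{proposition}

\begin{proof}
Let $\KK$ be the compact operators on $\ell^2(\G\times\N)$. Let $\varphi$ be the representation of $\G$ in the multiplier algebra $M(\KK\otimes B)$ given by left translation on the first coordinate. As a representation of $C^*_r(\G)$ it is unitally absorbing, because it is scalar, faithful and of infinite multiplicity, and $B$ is nuclear \cite{Kas80}. By Paschke duality \cite[\S3]{DE}, every class in $KK(C^*_r(\G),B)$ is then given by a cycle $(\varphi,\varphi,F)$, where $F$ is unitary and commutes with $\varphi$ modulo $\KK\otimes B$.

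Take such a cycle for $y$. The index of $F$ is $y_*[1]=0$. After adding finitely many copies of $(\varphi,\varphi,1)$, which does not change $\varphi$ up to unitary equivalence, the image of $F$ in the corona algebra is connected to $1$. It then lifts to a unitary multiplier $w$. So $y$ is the class of the Cuntz pair $(\psi,\varphi)$, where $\psi=w\varphi(\cdot)w^*$. We regard $\psi$ and $\varphi$ as representations of $C^*(\G)$.

For $a=(g,i)\in\G\times\N$ and $n\ge i$, let $v_n(a)=\omega_n(g)v_n\otimes e_i\in\C^{l_n}\otimes\C^n$. These unit vectors are asymptotically orthonormal, and
\begin{equation}\label{eq:cov}
\|(\omega_n(h)\otimes1)v_n(g,i)-v_n(hg,i)\|\to0.
\end{equation}
Put $A_n=M_{l_n}\otimes M_n\otimes M_{r_n}$ and $\mathcal A=\prod A_n/\bigoplus A_n$. The formula
\[
\theta(e_{ab}\otimes x)=\big(v_n(a)v_n(b)^*\otimes\alpha_n(x)\big)_n,\qquad x\in\textstyle\bigcup_mB_m,
\]
defines a $*$-homomorphism on a dense union of finite dimensional subalgebras of $\KK\otimes B$. It extends to $\theta:\KK\otimes B\to\mathcal A$. Since $v_n(a)v_n(a)^*$ has rank one, $\theta_*$ is given in coordinates by $\alpha_*$.

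Let $\bm\omega:C^*(\G)\to\mathcal A$ be induced by $\omega_n\otimes1\otimes1$. By \eqref{eq:cov}, $\bm\omega(c)\theta(x)=\theta(\varphi(c)x)$ for $c\in C^*(\G)$ and $x\in\KK\otimes B$. Hence
\[
\Theta(x+\varphi(c),c)=\theta(x)+\bm\omega(c)
\]
defines a unital $*$-homomorphism to $\mathcal A$ from the $C^*$-algebra
\[
E=\{(x+\varphi(c),c):x\in\KK\otimes B,\ c\in C^*(\G)\}\subset M(\KK\otimes B)\oplus C^*(\G).
\]
The extension $0\to\KK\otimes B\xrightarrow{\iota}E\to C^*(\G)\to0$ has the two splittings $\tilde\psi(c)=(\psi(c),c)$ and $\tilde\varphi(c)=(\varphi(c),c)$. By the description of the Kasparov product with a Cuntz pair,
\[
\tilde\psi_*[e_{Y_j}]-\tilde\varphi_*[e_{Y_j}]=\iota_*\nu_j(y).
\]
Put $\bm\rho=\Theta\tilde\psi$. Applying $\Theta_*$ gives $\bm\rho_*[e_{Y_j}]-\bm\omega_*[e_{Y_j}]=\theta_*\nu_j(y)$. Unitaries of $\mathcal A$ lift to unitaries, so $\bm\rho$ is induced by an asymptotic homomorphism $(\rho_n)$. Now take coordinates as in Remark~\ref{rem:coord}.
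\end{proof}

\begin{theorem}\label{thm:real}
Let $\G$ be a countable MF group with a $\gamma$-element. Let $\xi_n\in K^0(Y_n)$ be any sequence of classes of virtual rank zero. There are asymptotic homomorphisms $\rho_n,\sigma_n:\G\to U(d_n)$ such that, for each $j$ and all sufficiently large $n$,
\[
[p_{\rho_n}]-[p_{\sigma_n}]=\xi_n|_{Y_j}\quad\text{in }K^0(Y_j).
\]
If $\G$ is MAP, one can arrange that the $\sigma_n$ are representations and that $[p_{\rho_n}]-d_n=\xi_n|_{Y_j}$.
\end{theorem}

\begin{proof}
We may ignore finitely many $n$. Let $i(n)$ be the largest $i$ with $N(i)\le n$, so that $i(n)\to\infty$. By Lemma~\ref{lem:LO} there is $\xi_n'\in K^0_\G(Z_{i(n)})$ with $\phi_{i(n)}^*\xi_n'=\xi_n|_{Y_{i(n)}}$. The elements
\[
(\xi_n'|_{Z_j})_n\in K^0_\G(Z_j)_\infty=K^0_\G(Z_j)\otimes\Z_\infty,\qquad j\ge1,
\]
are compatible under restriction. Only countably many elements and relations are involved here. So there is a countable subgroup $L\subset\Z_\infty$ such that they come from compatible elements $x_j\in K^0_\G(Z_j)\otimes L$.

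Being torsion free, $L$ can be totally ordered, and it is then the $K_0$-group of a separable AF algebra \cite{EHS}. Adjoining a unit, we get a unital AF algebra $B$ with $K_0(B)=L\oplus\Z$. Let $f:K_0(B)\to\Z_\infty$ be the inclusion on $L$ and zero on $\Z$. Proposition~\ref{prop:kasparov} gives $y\in KK(C^*_r(\G),B)$ such that $\nu_j(y)\in K^0(Y_j)\otimes L$ and
\[
(1\otimes f)\nu_j(y)=(\xi_n|_{Y_j})_n\quad\text{for all }j.
\]
Restricting to a vertex, we see that $y_*[1]\in L$ and $f(y_*[1])=0$. Hence $y_*[1]=0$.

Write $f=\alpha^+_*-\alpha^-_*$ by Lemma~\ref{lem:model}. Apply Proposition~\ref{prop:implant} to $(y,\alpha^+)$ and to $(-y,\alpha^-)$, obtaining $\rho_n^+$ and $\rho_n^-$. The first assertion holds with $\rho_n=\rho_n^+\oplus\rho_n^-$ and with $\sigma_n$ the sum of $n(r_n^++r_n^-)$ copies of $\omega_n$.

If $\G$ is MAP, take the $\omega_n$ to be representations. Then $\kappa_k^{\sigma_n}=0$ for $k\ge1$ by Lemma~\ref{lem:est}. By Proposition~\ref{prop:local}, the class $[p_{\sigma_n}]-d_n\in K^0(Y_n)$ has finite order $m_n$. Add $m_n-1$ copies of $\sigma_n$ to both $\rho_n$ and $\sigma_n$.
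\end{proof}

\begin{corollary}\label{cor:detect}
Let $\G$ be a countable MF group with a $\gamma$-element.
\begin{enumerate}
\item There is one asymptotic homomorphism $(\rho_n)$ such that, for every $k\ge1$ and every nonzero $x\in H_{2k}(\G,\Q)$, we have $\kappa_k^{\rho_n}(x)\ne0$ for all large $n$.
\item For every homomorphism $h:H_2(\G,\Z)\to\Z$ there is an asymptotic homomorphism $(\rho_n)$ such that, for each $x$, we have $\kappa_1^{\rho_n}(x)=h(x)$ for all large $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) List the nonzero homogeneous classes of positive even degree as $x_1,x_2,\dots$, and represent $x_i$ by a cycle in some $Y_{j(i)}$. A rational vector space is not a finite union of hyperplanes. So there is $\xi_n\in K^0(Y_n)$ of virtual rank zero with $\langle\ch\xi_n,x_i\rangle\ne0$ whenever $i,j(i)\le n$. Take $\rho_n,\sigma_n$ from Theorem~\ref{thm:real}. By Proposition~\ref{prop:local}, for each $i$ the numbers $\kappa^{\rho_n}(x_i)$ and $\kappa^{\sigma_n}(x_i)$ are different for all large $n$. Choose an integer $a_n\ge1$ such that $a_n\kappa^{\rho_n}(x_i)+\kappa^{\sigma_n}(x_i)\ne0$ for all $i\le n$ for which these two numbers are defined and different. Then $\rho_n^{\oplus a_n}\oplus\sigma_n$ has the required property.

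(2) By the universal coefficient theorem there is a line bundle on $Y_n$ whose first Chern class induces the pullback of $h$ to $H_2(Y_n,\Z)$. Let $\xi_n$ be its reduced class. Theorem~\ref{thm:real} and Proposition~\ref{prop:local} give $\kappa_1^{\rho_n}(x)-\kappa_1^{\sigma_n}(x)=h(x)$ for large $n$. By Lemma~\ref{lem:log}, complex conjugation changes the sign of $\kappa_1$. So $\rho_n\oplus\overline{\sigma_n}$ has the required property.
\end{proof}

For an arbitrary countable group $\G$, let $N$ be the normal subgroup of all $g$ such that $\|\rho_n(g)-1\|\to0$ for every asymptotic homomorphism $(\rho_n)$. Then $\G/N$ is the largest MF quotient of $\G$. Let $q:\G\to\G/N$ be the quotient map.

\begin{corollary}\label{cor:radical}
Let $x\in H_{2k}(\G,\Q)$, $k\ge1$. If $q_*x=0$, then $\kappa_k^{\rho_n}(x)$ is eventually zero for every asymptotic homomorphism $(\rho_n)$. The converse holds if $\G/N$ has a $\gamma$-element.
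\end{corollary}

\begin{proof}
Choose $z$ with $\ch(z)=mx$, $m\ge1$. If $q_*x=0$, then $q_*z$ has finite order. Since $\bm\rho$ factors through $C^*(\G/N)$ and $\mu$ is natural, $\bm\rho_*\mu(z)$ has finite order. Its coordinates are the integers $m\kappa_k^{\rho_n}(x)$, so they are eventually zero. For the converse, apply Corollary~\ref{cor:detect} to $\G/N$ and compose with $q$.
\end{proof}

We end with an example in which the first statement applies to nonzero classes. The argument with Kazhdan projections is not ours. It is the mechanism behind the recent examples of non-MF wreath products; see \cite[Thms.~A.7 and A.8]{FSS} and the references there. We only choose the lamp group so that homology is lost.

\begin{example}\label{ex:wreath}
There is a finitely generated exact group $\G$ which has, for every $k\ge1$, a nonzero class $x\in H_{2k}(\G,\Q)$ with $q_*x=0$.

Let $\Lambda=\Z^3\rtimes SL_3(\Z)$, which has property (T). Let $G$ be the group of affine maps of $\Q^3$ generated by $\Lambda$ and the dilation $t$ by $2$. Then $H=t\Lambda t^{-1}$ has index $8$ in $\Lambda$. Put
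\[
K=\Z^2\rtimes\{\pm1\},\qquad\G=\Big(\bigoplus_{G/\Lambda}K\Big)\rtimes G.
\]
This group is finitely generated. It has an amenable normal subgroup with linear quotient, so it is exact \cite{GHW}, \cite{KW} and has a $\gamma$-element. We write $a_y$ for the copy of $a\in K$ at $y\in G/\Lambda$.

Let $o=t\Lambda$, whose stabilizer is $H$, and let $O=\Lambda o$, a set of eight points. Fix an asymptotic homomorphism $(\rho_n)$ of $\G$ and an involution $a\in K$. We claim that $\bm\rho(a_y)$ is independent of $y\in O$. For $\epsilon\in\{\pm1\}^O$ let $e_\epsilon=\prod_{y\in O}\frac12(1+\epsilon(y)\bm\rho(a_y))$, and lift these projections to mutually orthogonal projections $e_{\epsilon,n}$. We must show that $e_\epsilon=0$ when $\epsilon$ is not constant.

Suppose otherwise. Since $\bm\rho(\Lambda)$ permutes the $e_{\epsilon'}$ by conjugation, along a subsequence the $e_{\epsilon',n}$ with $\epsilon'\in\Lambda\epsilon$ have a common rank $r_n>0$. The matrices $r_n^{-1/2}e_{\epsilon',n}$ are orthonormal in the Hilbert--Schmidt space $\mathcal H_n$. They are asymptotically permuted by $\mathrm{Ad}\,\rho_n(\Lambda)$, because $\|b\|_2\le\sqrt{2r_n}\,\|b\|$ when $\rank b\le2r_n$. So the representation of $G$ on an ultraproduct $\mathcal H$ of the $\mathcal H_n$ contains $\ell^2(\Lambda\epsilon)$ as a representation of $\Lambda$. The set $\{\epsilon'\in\Lambda\epsilon:\epsilon'(o)=-1\}$ is nonempty, proper and $H$-invariant. Its indicator function is a vector fixed by $H$ but not by $\Lambda$.

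On the other hand, the action of $C^*(G)$ on $\mathcal H$ factors through the finite $C^*$-algebra $\prod B(\mathcal H_n)/\bigoplus B(\mathcal H_n)$. The Kazhdan projections of $\Lambda$ and $H$ satisfy $p_\Lambda\le p_H=tp_\Lambda t^{-1}$, so their images in a finite algebra are equal. Thus $H$ and $\Lambda$ have the same fixed vectors in $\mathcal H$. This contradiction proves the claim.

Since $K$ is generated by involutions, the claim holds for every $a\in K$. Copies of $K$ at distinct points commute, so $\bm\rho$ is trivial on the copy of $[K,K]=2\Z^2$ at $o$. By normality, $\bigoplus_{G/\Lambda}2\Z^2\subset N$.

Finally, $\G$ acts on $\bigoplus_{G/\Lambda}\Q^2$ by affine maps whose linear parts preserve the standard symplectic form $\varpi$. So
\[
(g_0,g_1,g_2)\mapsto\varpi(g_1\cdot0-g_0\cdot0,\ g_2\cdot0-g_0\cdot0)
\]
is a homogeneous $2$-cocycle of $\G$. On a subgroup $(2\Z^2)^k\subset N$ supported at $k$ points it restricts to a symplectic class, whose $k$-th power is nonzero. The fundamental class of this subgroup therefore has nonzero image $x\in H_{2k}(\G,\Q)$, while $q_*x=0$.
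\end{example}

\begin{thebibliography}{99}\small

\bibitem{CD} J.~R. Carri\'on and M.~Dadarlat. Quasi-representations of surface groups. \emph{J. Lond. Math. Soc. (2)}, 88:501--522, 2013.

\bibitem{CGM} A.~Connes, M.~Gromov, and H.~Moscovici. Conjecture de Novikov et fibr\'es presque plats. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 310:273--277, 1990.

\bibitem{BB} M.~Dadarlat. Group quasi-representations and index theory. \emph{J. Topol. Anal.}, 4:297--319, 2012.

\bibitem{AA} M.~Dadarlat. Group quasi-representations and almost flat bundles. \emph{J. Noncommut. Geom.}, 8:163--178, 2014.

\bibitem{CCC} M.~Dadarlat. Obstructions to matricial stability of discrete groups and almost flat K-theory. \emph{Adv. Math.}, 384:107722, 2021.

\bibitem{D} M.~Dadarlat. Quasi-representations of groups and two-homology. arXiv:2111.05755, 2021.

\bibitem{DE} M.~Dadarlat and S.~Eilers. Asymptotic unitary equivalence in $KK$-theory. \emph{$K$-Theory}, 23:305--322, 2001.

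\bibitem{DG1} M.~Dadarlat and F.~Glebe. Central extensions and almost representations. arXiv:2502.04590, 2025.

\bibitem{DG2} M.~Dadarlat and F.~Glebe. On Chern classes of almost representations. arXiv:2509.23950, 2025.

\bibitem{EHS} E.~G. Effros, D.~E. Handelman, and C.-L. Shen. Dimension groups and their affine representations. \emph{Amer. J. Math.}, 102:385--407, 1980.

\bibitem{EL} R.~Exel and T.~A. Loring. Invariants of almost commuting unitaries. \emph{J. Funct. Anal.}, 95:364--376, 1991.

\bibitem{FSS} F.~Fournier-Facio, R.~Sauer, and E.~Schesler. Higher Brin--Thompson groups are Kazhdan. arXiv:2610.09524, 2026.

\bibitem{TKNN} H.~Fukaya, T.~Onogi, S.~Yamaguchi, and X.~Wu. TKNN formula for general lattice Hamiltonian in odd dimensions. arXiv:2003.08076, 2020.

\bibitem{GQS} \emph{Group quasi-representations and stability}. Preprint, arXiv:2612.12327, 2026.

\bibitem{GHW} E.~Guentner, N.~Higson, and S.~Weinberger. The Novikov conjecture for linear groups. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 101:243--268, 2005.

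\bibitem{Kas80} G.~G. Kasparov. Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu. \emph{J. Operator Theory}, 4:133--150, 1980.

\bibitem{Kas} G.~G. Kasparov. Equivariant $KK$-theory and the Novikov conjecture. \emph{Invent. Math.}, 91:147--201, 1988.

\bibitem{Kaz} D.~Kazhdan. On $\varepsilon$-representations. \emph{Israel J. Math.}, 43:315--323, 1982.

\bibitem{KW} E.~Kirchberg and S.~Wassermann. Permanence properties of $C^*$-exact groups. \emph{Doc. Math.}, 4:513--558, 1999.

\bibitem{Kub} Y.~Kubota. The relative Mishchenko--Fomenko higher index and almost flat bundles II: Almost flat index pairing. arXiv:1908.10733, 2019.

\bibitem{Laf} V.~Lafforgue. $K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes. \emph{Invent. Math.}, 149:1--95, 2002.

\bibitem{LO} W.~L\"uck and B.~Oliver. The completion theorem in $K$-theory for proper actions of a discrete group. \emph{Topology}, 40:585--616, 2001.

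\bibitem{Lus} M.~L\"uscher. Topology of lattice gauge fields. \emph{Comm. Math. Phys.}, 85:39--48, 1982.

\bibitem{PS} A.~V. Phillips and D.~A. Stone. The computation of characteristic classes of lattice gauge fields. \emph{Comm. Math. Phys.}, 131:255--282, 1990.

\bibitem{Sh} T.~Shulman. The MF property for amalgamated free products. arXiv:2603.13564, 2026.

\bibitem{Tu} J.-L. Tu. The gamma element for groups which admit a uniform embedding into Hilbert space. In \emph{Oper. Theory Adv. Appl.}, volume 153, pages 271--286. Birkh\"auser, 2005.

\bibitem{Voi} D.~Voiculescu. Asymptotically commuting finite rank unitary operators without commuting approximants. \emph{Acta Sci. Math. (Szeged)}, 45:429--431, 1983.

\bibitem{W} R.~Willett. An Atiyah--Segal homomorphism for approximate representations of infinite groups, and almost multiplicative ucp maps. arXiv:2610.24252, 2026.

\end{thebibliography}
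\end{document}
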